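\documentclass[letterpaper,11pt]{article}
\usepackage{jheppub}

\newcommand{\df}{\mathrm{d}}
\newcommand{\nn}{\nonumber}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{{(1)}}
\newcommand{\two}{{(2)}}
\newcommand{\Cl}{\mathrm{Cl}_2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ends}[1]{\big[\!\big[\,#1\,\big]\!\big]}

\title{Winner-take-all fragmentation at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The transverse momentum of a hadron relative to the winner-take-all axis of a jet is described by a universal collinear fragmentation function. Its evolution kernel was argued to be, at all orders, the DGLAP kernel restricted to $z>1/2$. We show that this fails at two loops, and that the transverse momentum in the factorization formula must be rescaled. We derive the corrected formula and calculate the complete two-loop kernel, for all partonic channels and all generalized-$k_T$ algorithms. The kernel has an algorithm-dependent part on $1/4<z<1/2$, which we reduce to a one-dimensional integral of Clausen and elementary functions. Previously only its integral over $z$ was known, for the $k_T$ algorithm and partly numerically. These results raise the resummation of the hadron spectrum and of the jet shape from leading to next-to-leading logarithmic accuracy.
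}

\begin{document}
\maketitle

%=====================================================================
\section{Introduction}
\label{sec:intro}
%=====================================================================

The distribution of hadrons inside a jet records how an energetic quark or gluon radiates and then hadronizes. Its longitudinal part is described by the fragmentation functions $d_{i\to h}(z,\mu)$~\cite{CS}. To describe its transverse part one has to pick an axis, and for the standard jet axis the result depends on the recoil from soft radiation. The winner-take-all (WTA) axis~\cite{BCT,LNT} avoids this. It always points along one energetic particle, which we call the \emph{winner}.

Neill, Scimemi and Waalewijn~\cite{NSW} used this axis to define a jet transverse-momentum-dependent (TMD) fragmentation function $D_{i\to h}$, which is process independent and free of rapidity divergences. They factorized it from the jet boundary and calculated the one-loop matching coefficients. They also argued that its evolution kernel $W$ is related to the time-like DGLAP kernel $P$ at all orders by
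\begin{align}\label{eq:old}
W_{ij}(z)=\theta\big(z>\tfrac12\big)\,P_{ij}(z)\,.
\end{align}
The framework was applied to subjets and the jet shape in refs.~\cite{KRW,NPWZ}, at leading logarithmic (LL) accuracy. Here LL refers to the terms $\alpha_s^n\ln^n$ in the cumulative distribution, and next-to-leading logarithmic (NLL) to the terms $\alpha_s^n\ln^{n-1}$.

The one-loop version of eq.~\eqref{eq:old} also governs the leading parton in the primary Lund plane~\cite{LSS} and the WTA definition of jet flavor~\cite{CLMR}. The study of jet flavor has gone furthest. A factorization formula was conjectured in ref.~\cite{LN}, and its two-loop anomalous dimensions were obtained in ref.~\cite{Lark} and used for NLL predictions in ref.~\cite{LR}. Those results already account for three-parton clustering. They are integrated over the energy of the winner, apply to the $k_T$ algorithm, and contain numerically determined constants. Hadron spectra and the jet shape require the dependence on the energy of the winner, which to our knowledge has not been calculated beyond one loop.

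We supply that calculation, and find that ref.~\cite{NSW} has to be changed in two places.
\begin{itemize}
\item \emph{The factorization formula.} Let $\Sigma_h$ be the cross section for a jet with transverse momentum $p_T$ and radius $R$ that contains a hadron with momentum fraction $z_h$ and transverse momentum less than $z_hk_c$ relative to the axis. Up to powers of $k_c/(p_TR)$,
\begin{align}\label{eq:fact}
\Sigma_h(k_c,z_h)=\sum_i\int\!\frac{\df y}{y}\,\bar\sigma_i(y,\mu)\,D_{i\to h}\Big(y\,k_c,\frac{z_h}{y},\mu\Big)\,,
\end{align}
where $\bar\sigma_i(y)$ is the cross section for the winner to be a parton $i$ with momentum fraction $y$. The factor $y$ in the first argument of $D$ is absent in refs.~\cite{NSW,NPWZ}. It contributes at NLL.
\item \emph{The kernel.} A parton with $z<1/2$ can be the winner. For example, if three partons have fractions $(0.35,0.25,0.40)$ and the first two are merged first, the first one wins. The two-loop kernel is therefore
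\begin{align}\label{eq:main}
W^\two_{ij}(z)=\theta\big(z>\tfrac12\big)P^\two_{ij}(z)+\theta\big(\tfrac14<z<\tfrac12\big)\int_{1/2-z}^{z}\!\df z_2\,K_{ij}(z,z_2,1-z-z_2)\,.
\end{align}
We obtain $K_{ij}$ in closed form for every channel and every generalized-$k_T$ algorithm.
\end{itemize}
The one-loop coefficients and the LL results of refs.~\cite{NSW,KRW,NPWZ} are not affected.

Two of the ideas we use come from other problems. A rescaled argument like that in eq.~\eqref{eq:fact} occurs for the energy-energy correlator~\cite{DMZ} and for small-$R$ jets~\cite{vB,LMZ}, and ref.~\cite{DF} relates it to the behavior of the cut under boosts. Evolution kernels were extracted from triple-collinear splitting functions in refs.~\cite{KU,RW,HP}. The step that lets us include the clustering analytically is a conformal map that turns the clustering region into a strip.

Definitions and the all-orders properties of the evolution are collected in sec.~\ref{sec:frame}, and eq.~\eqref{eq:fact} is derived in sec.~\ref{sec:fact}. The two-loop kernel is presented in sec.~\ref{sec:kernel} and the NLL cross section in sec.~\ref{sec:mom}, followed by our conclusions in sec.~\ref{sec:concl}. The appendices contain the all-orders arguments, the two-loop calculation and its checks.

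%=====================================================================
\section{Framework}
\label{sec:frame}
%=====================================================================

We work with massless partons in the $\overline{\rm MS}$ scheme, in $4-2\eps$ dimensions. We write $\bar z=1-z$ and $a=\alpha_s/(2\pi)$, and expand $P=aP^\one+a^2P^\two+\dots$, and similarly for other quantities. The coupling runs as $\df a/\df\ln\mu^2=-b_0a^2-b_1a^3-\dots$, with $b_0=\frac{11}{6}C_A-\frac23T_Fn_f$. The first flavor index always denotes the parent, so the fragmentation functions obey $\df\, d/\df\ln\mu^2=P\otimes d$. Here $\otimes$ is the Mellin convolution together with the matrix product in flavor. The kernels $P^\two$ are given in refs.~\cite{CFP,FP}.

For $z<1$ the spin-averaged $1\to2$ splitting functions are $P^\one_{ij}-\eps P^\eps_{ij}+\mathcal O(\eps^2)$, with
\begin{align}
P^\one_{qq}&=C_F\frac{1+z^2}{\bar z}\,,& P^\eps_{qq}&=C_F\bar z\,,&
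P^\one_{qg}&=C_F\frac{1+\bar z^2}{z}\,,& P^\eps_{qg}&=C_Fz\,,\nn\\
P^\one_{gq}&=T_F(1-2z\bar z)\,,& P^\eps_{gq}&=2T_Fz\bar z\,,&
P^\one_{gg}&=2C_A\frac{(1-z\bar z)^2}{z\bar z}\,,& P^\eps_{gg}&=0\,.
\end{align}

\subsection{The axis and the jet TMD fragmentation function}

Consider the collinear particles produced by one parton. Particle $n$ carries a fraction $z_n$ of its momentum and has transverse momentum $z_nk_n$, where we treat the two-vector $k_n$ as a complex number. Then $|k_m-k_n|$ is the angle between two particles times the energy of the \emph{initial parton}, and their squared invariant mass is $s_{mn}=z_mz_n|k_m-k_n|^2$.

The axis is found by repeatedly merging the pair with the smallest distance
\begin{align}\label{eq:dist}
d_{mn}=\frac{|k_m-k_n|^2}{l_{mn}^2}\,,\qquad l_{mn}=\max\big(z_m^{-\kappa},z_n^{-\kappa}\big)\,.
\end{align}
The values $\kappa=1,0,-1$ give the $k_T$, Cambridge/Aachen and anti-$k_T$ algorithms~\cite{CSS}. The merged particle has fraction $z_m+z_n$ and the direction of the harder of the two. The direction left at the end is that of the winner, $k_{\rm win}$.

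The function $D_{i\to h}(k_c,z,\mu)$ is defined by the same matrix element as $d_{i\to h}(z,\mu)$, with the additional constraint $|k_h-k_{\rm win}|<k_c$ on the final state. It is the function of ref.~\cite{NSW} integrated over transverse momenta up to $k_c$. For $k_c\gg\Lambda_{\rm QCD}$ that reference gives
\begin{align}\label{eq:C}
D(k_c)=C(k_c)\otimes d\,,\qquad C=1+a\,(QL+c)+\mathcal O(a^2)\,,\qquad L=\ln\frac{k_c^2}{\mu^2}\,,
\end{align}
where $1$ stands for $\delta_{ij}\delta(1-z)$ and
\begin{align}
Q_{ij}(z)=\theta\big(z<\tfrac12\big)P^\one_{ij}(z)\,,\qquad
c_{ij}(z)=\theta\big(z<\tfrac12\big)\big[2P^\one_{ij}(z)\ln(z\bar z)+P^\eps_{ij}(z)\big]\,.
\end{align}

\subsection{Renormalization}

As we show in sec.~\ref{sec:fact}, the two factors in eq.~\eqref{eq:fact} evolve according to
\begin{align}\label{eq:RGE}
\frac{\df D_{i\to h}(k_c,z,\mu)}{\df\ln\mu^2}=\sum_j\int\!\frac{\df y}{y}\,W_{ij}(y)\,D_{j\to h}\Big(y\,k_c,\frac zy,\mu\Big)\,,\qquad
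\frac{\df\bar\sigma}{\df\ln\mu^2}=-\bar\sigma\otimes W\,.
\end{align}
The kernel $W$ depends on $\kappa$. It does not depend on the process, on $k_c$, or on the algorithm that defines the jet boundary.

\subsection{Support and sum rule}

At $\ell$ loops the kernel satisfies
\begin{align}\label{eq:props}
W^{(\ell)}_{ij}(z)=P^{(\ell)}_{ij}(z)\ \text{ for } z>\tfrac12\,,\qquad
W^{(\ell)}_{ij}(z)=0\ \text{ for } z<2^{-\ell}\,,\qquad
\sum_j\int_0^1\!\df z\,W^{(\ell)}_{ij}(z)=0\,.
\end{align}
These relations are derived in app.~\ref{app:all}. The first is due to ref.~\cite{NSW}, and the third is the conservation of probability used for jet flavor in ref.~\cite{LN}.

The argument in ref.~\cite{NSW} for the vanishing of $W$ below $z=1/2$ is that the cut bounds the transverse momentum of such a parton, which excludes an overall ultraviolet divergence. This does not apply when the parton is itself the winner, because the cut is then satisfied automatically. We show in app.~\ref{app:checks} that eq.~\eqref{eq:old} violates the sum rule at two loops.

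%=====================================================================
\section{Factorization with a rescaled transverse momentum}
\label{sec:fact}
%=====================================================================

Let $r=k_c/p_T\ll R$, and keep $z_h$ fixed. Like ref.~\cite{NSW}, we take as input the all-orders soft and final-state collinear factorization of QCD amplitudes~\cite{Kos,FS}. At leading power the squared amplitude is then a product of three ingredients: the production of partons at angles large compared to $r$, a splitting factor that turns each of them into a cluster of angular size $r$, and a soft matrix element of Wilson lines. Our task is to determine how the measurement acts on this product.

\subsection{Factorization of the measurement}

Merging a soft particle with an energetic one leaves the direction of the latter unchanged, and changes its energy by a power-suppressed amount. All distances between energetic particles are thus unaffected, whenever this merger takes place. The measurement is therefore independent of the soft final state, and the soft matrix element sums to one.

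Among the energetic particles, $d_{mn}$ is of order $r^2p_T^2$ within a cluster and parametrically larger between clusters. This is true for any fixed $\kappa$, since $l_{mn}\sim1$. Each cluster is thus merged completely before two clusters are joined. The outcome is a single particle with the total energy of the cluster and the direction of its own winner. The remaining steps select one cluster. They use the energies and, up to corrections of order $r$, the directions of the parent partons. They therefore select the parton that would have won without any small-angle splitting. The exceptions are near ties between two distances or two energies, which occupy a power-suppressed part of phase space.

It follows that the winner of the jet is the winner of the winning cluster. A hadron within an angle $r$ of the axis belongs to this cluster. The other clusters are summed over inclusively, which gives a factor of one. The cut is azimuthally symmetric, so only the spin-averaged splitting factor of the winning cluster contributes. This factor, with the cut imposed, is $D_{i\to h}$.

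It remains to identify the arguments of $D$. Let the winning cluster carry a fraction $y$ of the jet momentum, and let $\vartheta$ be the angle between the hadron and the axis. The hadron has a fraction $z_h/y$ of the cluster momentum, and the cut is $p_T\vartheta<k_c$. The variable in the definition of $D$ is normalized to the parton that starts the cluster, so
\begin{align}
|k_h-k_{\rm win}|=y\,p_T\,\vartheta<y\,k_c\,.
\end{align}
This establishes eq.~\eqref{eq:fact} for bare quantities. In the spectrum differential in $\boldsymbol k$, the function that appears is $y^2D(y\boldsymbol k,z_h/y)$. Equivalently, the convolution is performed at fixed transverse momentum $z_h\boldsymbol k$ of the hadron.

\subsection{Collinear poles and evolution}

The bare $\bar\sigma_i(y)$ has final-state collinear poles, because a collinear splitting changes the flavor and energy of the winner. The argument above applies to these splittings as well. The poles are confined to the winning cluster and the momentum fractions multiply, so
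\begin{align}\label{eq:Gamma}
\bar\sigma^{\rm bare}=\bar\sigma\otimes\Gamma\,,\qquad
\Gamma=1-\frac a\eps W^\one+a^2\Big[\frac{W^\one\otimes W^\one+b_0W^\one}{2\eps^2}-\frac{W^\two}{2\eps}\Big]+\dots
\end{align}
The factor $\Gamma$ is universal, and defines the kernel through $\df\Gamma/\df\ln\mu^2=W\otimes\Gamma$.

Denote the operation in eq.~\eqref{eq:fact} by $\bar\sigma\star D$. Two successive rescalings multiply, so $(f\otimes g)\star D=f\star(g\star D)$. The renormalized function is therefore $D=\Gamma\star D^{\rm bare}$, and differentiating with respect to $\ln\mu^2$ gives eq.~\eqref{eq:RGE}.

We have not assumed that $R$ is small. If it is, $\bar\sigma$ factorizes further into a partonic cross section and the boundary function of ref.~\cite{NSW}, whose natural scale is $p_TR$.

%=====================================================================
\section{Two-loop evolution kernel}
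\label{sec:kernel}
%=====================================================================

We now present the function $K_{ij}$ in eq.~\eqref{eq:main}. The derivation is given in app.~\ref{app:calc}.

\subsection{Result in terms of splitting functions}

Label the winner by 1, the parton merged with it first by 2, and the remaining parton by 3. Define $s=s_{12}+s_{23}+s_{31}$, $y=z_1+z_2$, $\xi=z_1/y$, and
\begin{align}\label{eq:omega}
\omega_{12}=\sqrt{\frac{z_3}{z_1z_2}}\;\frac{yk_3-z_1k_1-z_2k_2}{k_2-k_1}\,,\qquad
\tau_{12}=\frac{1}{1+|\omega_{12}|^2}=\frac{s_{12}}{y\,s}\,,\qquad
\df\nu=\frac{\tau_{12}^2}{\pi}\,\df^2\omega_{12}\,.
\end{align}
The variables for the pairs 23 and 31 follow by cyclic permutation. The measure $\df\nu$ has total weight one, and is the same for the three pairs. We denote by $\av f$ the integral of $f\,\df\nu$ over the region
\begin{align}
d_{12}<d_{23}\,,\qquad d_{12}<d_{31}\,,\qquad \tau_{12}>\delta\,,
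\end{align}
in the limit $\delta\to0$, with the term proportional to $\ln\delta$ dropped. Our result is
\begin{align}\label{eq:K}
K_{ij}(z_1,z_2,z_3)=\sum_{b,c}\av{\hat P_{i\to jbc}}
+\frac1y\sum_f\Big[P^\one_{if}(y)P^\one_{fj}(\xi)\ln\frac{\xi\bar\xi}{\bar y}
+P^\one_{if}(y)P^\eps_{fj}(\xi)-P^\eps_{if}(y)P^\one_{fj}(\xi)\Big]\,.
\end{align}
The first sum runs over the flavors $b$ of parton 2 and $c$ of parton 3, without symmetry factors.

The $\hat P$ are the spin-averaged tree-level $1\to3$ splitting functions~\cite{CampG,CG} at $\eps=0$, as given in eqs.~(29)--(35) and (40)--(42) of ref.~\cite{CG}. They are normalized so that the squared amplitude is multiplied by $(8\pi\alpha_s/s)^2\hat P$ in the triple-collinear limit. Each is a linear combination, with coefficients rational in the $z_n$, of a constant, the following structures, and their cyclic permutations:
\begin{gather}
\frac{s}{s_{12}}=\frac{1}{y\,\tau_{12}}\,,\qquad
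\frac{s_{23}}{s_{12}}=\frac{|\sqrt{z_2}\,\omega_{12}-\sqrt{z_1z_3}|^2}{y^2}\,,\qquad
\frac{s_{31}}{s_{12}}=\frac{|\sqrt{z_1}\,\omega_{12}+\sqrt{z_2z_3}|^2}{y^2}\,,\nn\\
\frac{t_{12,3}^2}{s_{12}^2}=\frac{\big[(z_1-z_2)(1+z_3)-4\sqrt{z_1z_2z_3}\,\re\omega_{12}\big]^2}{y^4}\,,\qquad
S_1\equiv\frac{z_1s^2}{s_{12}s_{31}}\,.\label{eq:reduce}
\end{gather}
Here $t_{12,3}=[2(z_1s_{23}-z_2s_{31})+(z_1-z_2)s_{12}]/y$. We have $|\omega|^2=1/\tau-1$ and $2(\re\omega)^2=|\omega|^2+\re\omega^2$. All channels thus reduce to thirteen integrals: $\av1$, the three $\av{S_n}$, and $\av{\re\omega_I}$, $\av{\re\omega_I^2}$, $\av{1/\tau_I}$ for the pairs $I=12,23,31$.

\subsection{Angular integrals}
\label{sec:masters}

The two largest of the numbers $l_{23},l_{31},l_{12}$ in eq.~\eqref{eq:dist} are equal, so the three are the sides of a triangle. Let $\alpha_1,\alpha_2,\alpha_3$ be the opposite angles. The algorithm enters only through these angles, which are all $\pi/3$ for Cambridge/Aachen. Set $\beta_{12}=0$, $\beta_{23}=2\alpha_2$, $\beta_{31}=-2\alpha_1$, and
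\begin{align}\label{eq:v}
v\,e^{\mathrm i\beta}=\frac{\sum_{mn}z_mz_nl_{mn}^2e^{\mathrm i\beta_{mn}}}{\sum_{mn}z_mz_nl_{mn}^2}\,,\qquad
X_I+\mathrm iY_I=v\,e^{\mathrm i(\beta-\beta_I)}\,,
\end{align}
where the sums run over the three pairs and $0\le v<1$. For an angle $\varphi\in[-\alpha_1,\alpha_2]$ we define $\phi=\varphi-\beta$ and
\begin{gather}
\psi=\arccos(-v\cos\phi)\,,\quad
\chi_{12}=\pi\,{\rm sgn}\,\varphi-\varphi\,,\quad
\chi_{23}=2\alpha_2-\pi-\varphi\,,\quad
\chi_{31}=\pi-2\alpha_1-\varphi\,,\nn\\
g_0=\frac{\psi}{\sin\psi}\,,\qquad
g_1=\frac{\chi/\sin\chi-g_0}{\cos\psi-\cos\chi}\,,\qquad
g_2=\frac{(1-\chi\cot\chi)/\sin^2\chi-g_1}{\cos\psi-\cos\chi}\,.
\end{gather}
Here $\chi=\chi_I$ for the pair under consideration, and the singularities at $\cos\psi=\cos\chi$ are removable. In terms of the Clausen function $\Cl(x)=-\int_0^x\df t\,\ln|2\sin(t/2)|$, we also need
\begin{align}
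\cL(x)&=\int_0^x\!\df t\;t\cot t=x\ln|2\sin x|+\tfrac12\Cl(2x)\,,\nn\\
T(x,x')&=\frac1\pi\big[\cL(x+x')+\cL(x-x')-2\cL(x)\big]\,,\nn\\
\Lambda&=\psi\,{\rm arsinh}\frac{v\sin\phi}{\sqrt{1-v^2}}-\frac\phi2\ln(1-v^2)+\frac12\Cl(2\phi+\pi)-\frac14\sum_\pm\Cl(2\phi\pm2\psi)\,.
\end{align}
With the notation $\ends{G}=[G(\varphi=\alpha_2)-G(\varphi=-\alpha_1)]/(2\pi)$, the integrals are
\begin{align}
\av1&=\ends{\varphi+v\,g_0\sin\phi}\,,\label{eq:m0}\\
\av{\re\omega_I}&=\sqrt{1-v^2}\;\ends{g_1\sin^2\chi+g_0\cos\chi}\,,\label{eq:m1}\\
\av{\re\omega_I^2}&=(1-X_I)\ends{\sin\chi\,(2g_2\sin^2\chi+3g_1\cos\chi-g_0)}-\frac{Y_I\av{\re\omega_I}}{\sqrt{1-v^2}}\,,\label{eq:m2}\\
\av{1/\tau_I}&=2\ends{\cL(\chi)-2\cL\big(\tfrac{\chi+\psi}2\big)-2\cL\big(\tfrac{\chi-\psi}2\big)+\Lambda}+\delta_{I,12}\ln(1-v^2)\,,\label{eq:m3}\\
\av{S_1}&=T(\alpha_3,\alpha_1)+\ln\frac{\xi\bar\xi\,l_{12}^2}{\bar y\,l_{31}^2}\,,\qquad
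\av{S_2}=T(\alpha_3,\alpha_2)+\ln\frac{\xi\bar\xi\,l_{12}^2}{\bar y\,l_{23}^2}\,,\nn\\
\av{S_3}&=-T(\alpha_1,\alpha_3)-T(\alpha_2,\alpha_3)\,.\label{eq:m4}
\end{align}
This completes the determination of $W^\two$.

\subsection{Behavior near $z=1/2$}

Just below $z=1/2$, a soft gluon can decide which of two nearly equal partons wins. This produces an integrable singularity inside the physical region, of the type discussed in ref.~\cite{CW}. Let $C_i$ be the Casimir of parton $i$. For $z\to1/2$ from below we find
\begin{align}\label{eq:shoulder}
W^\two_{ij}(z)=\Big\{\big[2-\max(\kappa,0)\big]C_i-2C_j\Big\}\,P^\one_{ij}\big(\tfrac12\big)\ln^2(1-2z)+\mathcal O\big(\ln(1-2z)\big)\,.
\end{align}
For $\kappa\le0$ the coefficient of the single logarithm $\ln(1-2z)$ is
\begin{align}\label{eq:single}
2P^\one_{ij}\big(\tfrac12\big)\Big[(4C_i-2C_j)\ln2+(C_i+C_j-2C_{j'})\frac{\Cl(\pi/3)}{\pi}\Big]+2(C_j-C_i)P^\eps_{ij}\big(\tfrac12\big)\,,
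\end{align}
where $j'$ is the second daughter in $i\to jj'$.

No value of $\kappa$ makes the double logarithm vanish in all channels, so eq.~\eqref{eq:old} fails for every algorithm of the family. The kernel also depends on the algorithm. For example, $W^\two_{gg}$ behaves as $-\frac92C_A^2\ln^2(1-2z)$ for $k_T$, and as $18C_A^2\ln2\,\ln(1-2z)$ for Cambridge/Aachen and anti-$k_T$.

%=====================================================================
\section{Results for moments}
\label{sec:mom}
%=====================================================================

We take moments $\tilde f(N)=\int\df z\,z^Nf(z)$ with $\re N>0$, and write $\tilde\sigma$ for the row vector of moments of $\bar\sigma_i$. Inserting eq.~\eqref{eq:C} in eq.~\eqref{eq:fact} replaces $L$ by $L+2\ln y$. In moment space $\ln y$ acts as a derivative with respect to $N$, which gives
\begin{align}\label{eq:NLL}
\tilde\Sigma_h(k_c,N)=\Big\{\tilde\sigma(N,\mu)\big[1+a\,(\tilde QL+\tilde c)\big]+2a\,\frac{\partial\tilde\sigma(N,\mu)}{\partial N}\,\tilde Q\Big\}\,\tilde d_h(N,\mu)\,.
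\end{align}
We choose $\mu\sim k_c$, so that $L$ is not large. The factor $\tilde\sigma$ is evaluated at one loop at $\mu_0\sim p_TR$ and evolved with
\begin{align}\label{eq:evol}
\frac{\df\tilde\sigma}{\df\ln\mu^2}=-\tilde\sigma\,\big[a\tilde W^\one(N)+a^2\tilde W^\two(N)\big]\,.
\end{align}
The omitted terms are of relative order $a^2$ at fixed $a\ln(\mu_0/\mu)$, so eq.~\eqref{eq:NLL} is the NLL cross section. Setting $N=1$ and summing over hadrons turns every entry of $\tilde d_h$ into one. This gives the integrated WTA jet shape at NLL, without any fragmentation functions.

For a nonsinglet combination the solution of eq.~\eqref{eq:evol} is, with $a_0=a(\mu_0)$,
\begin{align}
\tilde\sigma(N,\mu)=\tilde\sigma(N,\mu_0)\Big(\frac a{a_0}\Big)^{\tilde W^\one/b_0}\Big[1+\frac{a-a_0}{b_0}\Big(\tilde W^\two-\frac{b_1}{b_0}\tilde W^\one\Big)\Big]\,.
\end{align}
Its derivative with respect to $N$ contains $\ln(a/a_0)$, which is of order one. The last term in eq.~\eqref{eq:NLL} is thus of the same order as the effect of the two-loop kernel.

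The kernel also fixes the two-loop matching coefficient at nonzero transverse momentum, which is $\partial_LC^\two/(\pi\boldsymbol k^2)$. Expanding eq.~\eqref{eq:RGE} to order $a^2$ yields
\begin{align}\label{eq:C2}
\partial_L\tilde C^\two=\tilde P^\two-\tilde W^\two-2\,\partial_N\tilde W^\one\,\tilde Q+(\tilde QL+\tilde c)(\tilde P^\one-b_0)-\tilde W^\one(\tilde QL+\tilde c)\,.
\end{align}

Finally, at fixed coupling the spectrum is a sum of powers $|\boldsymbol k|^{-2-\Delta}$. Substituting $\tilde C=(k_c/\mu)^{-\Delta}M$ with a constant matrix $M$ gives $\frac12\Delta M=\tilde W(N-\Delta)M-M\tilde P(N)$. A nonzero solution requires
\begin{align}
\tfrac12\Delta=\lambda_W(N-\Delta)-\lambda_P(N)\,,
\end{align}
where $\lambda_W$ and $\lambda_P$ are eigenvalues of $\tilde W$ and $\tilde P$. This holds to all orders in $a$ and has the form of a reciprocity relation~\cite{DMS,BK}. At lowest order the shift of $N$ can be neglected, and one recovers the exponents of ref.~\cite{NSW}.

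%=====================================================================
\section{Conclusions}
\label{sec:concl}
%=====================================================================

We have extended TMD fragmentation with the WTA axis to NLL accuracy. The jet TMD fragmentation function remains universal and its evolution remains linear. However, its transverse momentum is rescaled in the convolution, and beyond one loop its kernel is not a truncated DGLAP kernel. The full two-loop kernel is given by eqs.~\eqref{eq:main}, \eqref{eq:K} and \eqref{eq:m0}--\eqref{eq:m4}, and the resummed cross section by eq.~\eqref{eq:NLL}.

The all-orders statements rest on the standard factorization of amplitudes. In the two-loop kernel we have performed all integrals except the one over $z_2$, and we have not carried out a phenomenological study.

The kernel is determined by the collinear poles in the distribution of the winner, so it is not specific to hadron spectra. Its integral over $z$ extends the two-loop evolution of WTA jet flavor to Cambridge/Aachen and anti-$k_T$ reclustering. For $\kappa=0$ it describes the flavor and energy of the harder branch in an angular-ordered declustering, which is one of the ingredients needed to take the primary Lund plane beyond the accuracy of ref.~\cite{LSS}.

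\appendix

%=====================================================================
\section{All-orders properties of the kernel}
\label{app:all}
%=====================================================================

Since $\Gamma$ is universal, we may extract it from any convenient quantity. We use the inclusive jet function of a parton $i$, integrated over $s<s_c$, and measure the flavor $j$ and fraction $z$ of the winner. Call the result $F_{ij}(z)$. Its ultraviolet renormalization is that of the inclusive jet function, because the hard and soft functions that accompany it do not depend on the winner. After this renormalization,
\begin{align}\label{eq:F}
F=H\otimes\Gamma\,,
\end{align}
with $H$ finite. Counting every parton instead of only the winner gives the fragmenting jet function $F^{\rm all}=H^{\rm all}\otimes\Gamma_P$~\cite{RW}, where $\Gamma_P$ is eq.~\eqref{eq:Gamma} with $W\to P$.

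A parton with $z>1/2$ wins every merger in which it takes part, so $F=F^{\rm all}$ for $z>1/2$. A convolution evaluated at $z$ involves its factors only at arguments $\ge z$. Solving eq.~\eqref{eq:F} order by order thus gives $\Gamma=\Gamma_P$, and hence $W=P$, for $z>1/2$.

A merger at most doubles the energy of the harder particle. At order $a^\ell$ there are at most $\ell$ mergers, so $F^{(\ell)}$ vanishes for $z<2^{-\ell}$. This property of a perturbative series is preserved by convolutions and by taking pole parts. It therefore holds for $H$, $\Gamma$ and $W$.

Every final state has exactly one winner, so $\sum_j\int\df z\,F_{ij}$ is the renormalized inclusive jet function, which is finite. The matrix $\int\df z\,H$ is finite and invertible as a power series. Hence $\sum_j\int\df z\,\Gamma_{ij}$ is finite. As it is one plus a series of pure poles, it equals one. Differentiating with respect to $\ln\mu^2$ gives the sum rule in eq.~\eqref{eq:props}.

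%=====================================================================
\section{Two-loop calculation}
\label{app:calc}
%=====================================================================

\subsection{Extracting the kernel}
\label{app:poles}

We need $F^\two(z)$ for $z<1/2$, and set $\mu^2=s_c$. States with one or two partons do not contribute in this range, and neither do the counterterms that multiply them. In a three-parton state, the parton left out of the first merger wins only if it has more than half of the energy. With the labels of sec.~\ref{sec:kernel} we therefore require that $d_{12}$ is smallest, $z_1>z_2$ and $y>1/2$. For $z_1=z$ this is the range of $z_2$ in eq.~\eqref{eq:main}. The three partons have distinct roles, and the number of ways to assign these roles cancels any symmetry factor.

Introduce the Jacobi vectors
\begin{align}
u=\sqrt{z_1z_2/y}\,(k_2-k_1)\,,\qquad w=\sqrt{z_3/y}\,(yk_3-z_1k_1-z_2k_2)\,.
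\end{align}
Together with the total transverse momentum, they are an orthogonal transformation of the $\sqrt{z_n}\,k_n$. They satisfy $s=|u|^2+|w|^2$ and $|u|^2=\tau s$ with $\tau=\tau_{12}$, and in four dimensions $\omega_{12}=w/u$. The collinear phase space becomes $\df z_1\df z_2\,(z_1z_2z_3)^{-\eps}\,\df^{2-2\eps}u\,\df^{2-2\eps}w/[2(2\pi)^{3-2\eps}]^2$. Up to factors $1+\mathcal O(\eps^2)$, the splitting probabilities are
\begin{align}\label{eq:prob}
\df\mathcal P_2&=a\,\frac{\df s}{s}\Big(\frac{s}{\mu^2}\Big)^{-\eps}\df y\,(y\bar y)^{-\eps}\,\big(P^\one-\eps P^\eps\big)(y)\,,\nn\\
\df\mathcal P_3&=a^2\,\frac{\df s}{s}\Big(\frac{s}{\mu^2}\Big)^{-2\eps}\df z_1\,\df z_2\,(z_1z_2z_3)^{-\eps}\,\df\tau\,(\tau\bar\tau)^{-\eps}\,\df\Omega\;\hat P\,.
\end{align}
Here $\df\Omega$ is the normalized measure for the angle between $u$ and $w$, and $\df\tau\,\df\Omega=\df\nu$ at $\eps=0$. The first line gives $H^\one(y)=P^\one(y)\ln(y\bar y)+P^\eps(y)+\mathcal O(\eps)$ for $1/2<y<1$.

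At fixed $z<1/2$ all three fractions are bounded away from zero, and the condition on $d_{12}$ excludes the limits $2\parallel3$ and $3\parallel1$. The only singularity at fixed $s$ is $\tau\to0$. There the average over $\Omega$ removes the spin correlations, and
\begin{align}
\sum_{b,c}\int\!\df\Omega\;\hat P_{i\to jbc}\to\frac{\Pi_{ij}}{\tau}\,,\qquad
\Pi_{ij}=\frac1y\sum_f\big(P^\one_{if}-\eps P^\eps_{if}\big)(y)\,\big(P^\one_{fj}-\eps P^\eps_{fj}\big)(\xi)+\mathcal O(\eps^2)\,.
\end{align}
The region $\tau<\delta$ contributes $(-1/\eps+\ln\delta)\Pi_{ij}$. For $\tau>\delta$ we can set $\eps=0$, and $\ln\delta$ cancels in the sum. The integral over $s$ gives $-1/(2\eps)$, so
\begin{align}\label{eq:F2}
F^\two_{ij}(z)=-\frac1{2\eps}\int_{1/2-z}^z\!\df z_2\,(z_1z_2z_3)^{-\eps}\Big[-\frac{\Pi_{ij}}{\eps}+\sum_{b,c}\av{\hat P_{i\to jbc}}+\mathcal O(\eps)\Big]\,.
\end{align}
On the other hand, eqs.~\eqref{eq:Gamma} and \eqref{eq:F} imply for $z<1/2$ that
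\begin{align}
F^\two=\frac{W^\one\otimes W^\one}{2\eps^2}-\frac{W^\two+2H^\one\otimes W^\one}{2\eps}+\mathcal O(\eps^0)\,.
\end{align}
These convolutions run over $1/2<y<2z$ with measure $\df y/y=\df z_2/y$, so the double poles agree. Equating the single poles and using $\ln(z_1z_2z_3)-2\ln(y\bar y)=\ln(\xi\bar\xi/\bar y)$ gives eq.~\eqref{eq:K}.

\subsection{Mapping the clustering region to a strip}

The integrands depend on the directions only through $Z=(k_3-k_1)/(k_2-k_1)$. We may thus parametrize them by one complex variable $\zeta=\varphi+\mathrm i\rho$, with $\varphi$ defined modulo $2\pi$:
\begin{align}
k_2-k_1=\sin\alpha_3\sin\frac\zeta2\,,\quad
k_3-k_1=\sin\alpha_2\sin\Big(\frac\zeta2+\alpha_1\Big)\,,\quad
k_2-k_3=\sin\alpha_1\sin\Big(\frac\zeta2-\alpha_2\Big)\,.
\end{align}
These relations are consistent because $\alpha_1+\alpha_2+\alpha_3=\pi$. They give
\begin{align}\label{eq:Z}
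Z=\frac{\sin\alpha_2}{\sin\alpha_3}\Big(\cos\alpha_1+\sin\alpha_1\cot\frac\zeta2\Big)\,,
\end{align}
which covers the plane once, apart from two points. By the law of sines,
\begin{align}
d_I\propto\cosh\rho-\cos(\varphi-\beta_I)=\cosh\rho+\cos\chi_I\,,
\end{align}
with the same constant for all pairs. The pair merged first is thus the one whose $\beta_I$ is nearest to $\varphi$. For the pair 12 this is the strip $-\alpha_1<\varphi<\alpha_2$, with $\rho$ unrestricted. Summing $s_{mn}=z_mz_nl_{mn}^2d_{mn}$ over the pairs and using eq.~\eqref{eq:v} gives
\begin{align}\label{eq:cospsi}
s\propto\cosh\rho+\cos\psi\,,\qquad\cos\psi=X\cos\chi-Y\sin\chi\,,
\end{align}
where from now on we suppress the index $I$.

By eqs.~\eqref{eq:omega} and \eqref{eq:Z} and their cyclic permutations, $\omega=c_1U+c_0$ with real $c_0$ and $c_1>0$, where
\begin{align}
U=\cot\frac{\zeta-\beta_I}{2}=\frac{\sin\chi-\mathrm i\sinh\rho}{\cosh\rho+\cos\chi}\,.
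\end{align}
The constants are fixed by $1+|\omega|^2\propto s/s_I$. Comparing the coefficients of $\cosh\rho$, $\cos\chi$ and $\sin\chi$ leads to
\begin{align}\label{eq:strip}
\omega=\frac{(1-X)U-Y}{\sqrt{1-v^2}}\,,\quad
\frac1\tau=\frac{2(1-X)}{1-v^2}\,\frac{\cosh\rho+\cos\psi}{\cosh\rho+\cos\chi}\,,\quad
\df\nu=\frac{(1-v^2)\,\df\varphi\,\df\rho}{4\pi(\cosh\rho+\cos\psi)^2}\,.
\end{align}
The integrals over $\rho$ are now elementary. By partial fractions,
\begin{align}\label{eq:gn}
\frac12\int_{-\infty}^\infty\frac{\df\rho}{(\cosh\rho+\cos\psi)(\cosh\rho+\cos\chi)^n}=g_n\,,\qquad n=0,1,2\,.
\end{align}

\subsection{Evaluating the angular integrals}

Below, a prime denotes $\df/\df\varphi$. We use $\chi'=-1$ and $\psi'\sin\psi=-v\sin\phi=-X\sin\chi-Y\cos\chi$.

\paragraph{The constant.} Integrating $2\pi\,\df\nu$ over $\rho$ gives $(1-v^2)(1-\psi\cot\psi)/\sin^2\psi$. We have $1-\psi'^2=(1-v^2)/\sin^2\psi$ and $\psi''=(1-\psi'^2)\cot\psi$. The integrand is therefore $(\varphi-\psi\psi')'$, which proves eq.~\eqref{eq:m0}.

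\paragraph{Powers of $\omega$.} Since $\tau^2\omega^n=-\partial(\tau\omega^{n-1})/\partial\omega^*$, Stokes' theorem reduces $\av{\omega^n}$ to a boundary integral. The circle $\tau_{12}=\delta$ does not contribute for $n=1,2$, because $\tau$ is constant on it and $\oint\omega^{n-1}\df\omega=0$. The edges of the strip give
\begin{align}
\av{\omega^n}=\ends{-\!\int\!\df\rho\;\omega^{n-1}\,\tau\,\partial_\zeta\omega}\,,\qquad
-\tau\,\partial_\zeta\omega=\frac{\sqrt{1-v^2}}{2}\,\frac{U\sin\chi+\cos\chi}{\cosh\rho+\cos\psi}\,.
\end{align}
Eqs.~\eqref{eq:m1} and \eqref{eq:m2} then follow from eq.~\eqref{eq:gn} and
\begin{align}
\re U=\frac{\sin\chi}{\cosh\rho+\cos\chi}\,,\qquad
\re U^2=\frac{2\sin^2\chi}{(\cosh\rho+\cos\chi)^2}+\frac{2\cos\chi}{\cosh\rho+\cos\chi}-1\,.
\end{align}

\paragraph{Single denominators.} By eq.~\eqref{eq:strip}, the integral of $1/\tau$ is $\frac1\pi\int\df\varphi\,(1-X)g_1$. Using $\cot\frac{\chi\pm\psi}{2}=(\sin\chi\mp\sin\psi)/(\cos\psi-\cos\chi)$, and then eq.~\eqref{eq:cospsi}, we find
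\begin{align}
\Big[\cL(\chi)-2\sum_\pm\cL\Big(\frac{\chi\pm\psi}{2}\Big)\Big]'
&=-\chi\cot\chi+\frac{\chi(\sin\chi+\psi'\sin\psi)-\psi(\sin\psi+\psi'\sin\chi)}{\cos\psi-\cos\chi}\nn\\
&=(1-X)\,g_1+\psi\cot\psi\,.
\end{align}
The last term is cancelled by $\Lambda'$. To see this, let $\lambda={\rm arsinh}(v\sin\phi/\sqrt{1-v^2})$, which satisfies $\lambda'=-\cot\psi$ and $\sin(\psi\pm\phi)=\sqrt{1-v^2}\,e^{\mp\lambda}\cos\phi$. The terms of $\Lambda$ after the first then have derivative $-\psi'\lambda$, so $\Lambda'=\psi\lambda'=-\psi\cot\psi$. This proves eq.~\eqref{eq:m3} for $I=23$ and $31$.

For $I=12$ the cut $\tau>\delta$ removes the disk $|\zeta|<2\varphi_0$, where
\begin{align}\label{eq:phi0}
\varphi_0^2=c_1^2\,\delta\,,\qquad c_1^2=\frac{(1-X_{12})^2}{1-v^2}=\frac{\bar y}{\xi\bar\xi}\,\frac{\sin^2\alpha_1\sin^2\alpha_2}{\sin^2\alpha_3}\,.
\end{align}
For an integrand that behaves as $1/|\zeta|^2$, this is equivalent to removing the band $|\varphi|<\varphi_0$, since $\int_0^{2\pi}\df t\,\ln|2\cos t|=0$. At the edges of the band we use
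\begin{align}\label{eq:Lid}
\cL(\pi-\varphi_0)\to\pi\ln(2\varphi_0)\,,\qquad\sum_\pm\cL\Big(\frac{\pi\pm x}{2}\Big)=\pi\ln\Big(2\cos\frac x2\Big)\,.
\end{align}
As $\cos\psi=-X_{12}$ at $\varphi=0$, these edges contribute $\ln[(1-X_{12})^2/\varphi_0^2]=\ln(1-v^2)-\ln\delta$. This is the extra term in eq.~\eqref{eq:m3}.

\paragraph{Double denominators.} From eqs.~\eqref{eq:omega} and \eqref{eq:Z},
\begin{align}
S_1\,\df\nu=\frac{\df^2Z}{\pi|Z|^2}=\frac{\sin^2\alpha_1\,\df\varphi\,\df\rho}{\pi(\cosh\rho+\cos\chi_{12})(\cosh\rho+\cos\chi_{31})}\,.
\end{align}
We integrate over $\rho$ with eq.~\eqref{eq:gn}. By the same identity for the cotangent as above, the result is the derivative of
\begin{align}
\frac1\pi\Big[\cL(\chi_{12})+\cL(\chi_{31})-2\cL\Big(\frac{\chi_{12}+\chi_{31}}2\Big)\Big]\,.
\end{align}
This function vanishes at $\varphi=-\alpha_1$ and equals $T(\alpha_3,\alpha_1)$ at $\varphi=\alpha_2$. By eq.~\eqref{eq:Lid} the edges of the band add $\ln(\sin^2\alpha_1/\varphi_0^2)$, and eq.~\eqref{eq:phi0} then gives $\av{S_1}$. Exchanging $1\leftrightarrow2$ gives $\av{S_2}$. For $S_3$ one replaces $\chi_{12}$ by $\chi_{23}$, and there is no singularity. The values at the upper and lower endpoints are $-T(\alpha_1,\alpha_3)$ and $T(\alpha_2,\alpha_3)$, which completes eq.~\eqref{eq:m4}.

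\subsection{The limit $z\to1/2$}

The integral in eq.~\eqref{eq:main} extends down to $z_2=(1-2z)/2$ at one end and to $z_3=1-2z$ at the other. Logarithms arise when the corresponding parton is a soft gluon $g$. The hard partons $j$ and $j'$ then have fractions close to $1/2$, and the eikonal approximation reads
\begin{align}\label{eq:eik}
\hat P\to\frac{P^\one_{ij}(\frac12)}{z_g}\Big[(C_i+C_j-C_{j'})S_j+(C_i+C_{j'}-C_j)S_{j'}+(C_j+C_{j'}-C_i)S_g\Big]\,.
\end{align}

For $\kappa\le0$ the triangle is equilateral in this limit. With $c_\triangle=\Cl(\pi/3)/\pi$, eq.~\eqref{eq:m4} gives $\av{S_1}=\av{S_2}=\ln(\xi\bar\xi/\bar y)-c_\triangle$ and $\av{S_3}=2c_\triangle$. Evaluating the splitting functions at $1/2$, eq.~\eqref{eq:K} becomes at the two ends
\begin{align}
K_{ij}&\to\frac2{z_2}\Big\{P^\one_{ij}\big[2C_j\ln(4z_2)+(C_i+C_{j'}-2C_j)c_\triangle\big]-C_jP^\eps_{ij}\Big\}\,,\nn\\
K_{ij}&\to\frac2{z_3}\Big\{P^\one_{ij}\big[-2C_i\ln(4z_3)+(C_j+C_{j'}-2C_i)c_\triangle\big]+C_iP^\eps_{ij}\Big\}\,.
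\end{align}
Integrating these gives eqs.~\eqref{eq:shoulder} and \eqref{eq:single}.

For $\kappa>0$ the angle $\alpha_g$ vanishes as $z_g^\kappa$. Up to constants, $\av{S_{1,2,3}}$ become $(1-\kappa,1,-\kappa)\ln z_2$ at the first end and $(2\kappa-1,2\kappa-1,0)\ln z_3$ at the second. The leading terms of $K_{ij}$ are then $2P^\one_{ij}(2C_j-\kappa C_i)\ln z_2/z_2$ and $4P^\one_{ij}(\kappa-1)C_i\ln z_3/z_3$. Their integrals add up to eq.~\eqref{eq:shoulder}.

This analysis also excludes a term $\delta(z-\frac12)$ in $W^\two$. Indeed, $F^\two$ is the sum of $\theta(z>\frac12)F^{{\rm all}\,(2)}$, where $F^{\rm all}$ is regular at $z=1/2$, and of the contribution from the region in which all $z_n<1/2$. Near a corner of this region the area element is $z_g\,\df z_g$, while the integrand of eq.~\eqref{eq:F2} grows as $z_g^{-1+\mathcal O(\eps)}$ times logarithms. The expansion in $\eps$ therefore commutes with the integration over the corner.

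%=====================================================================
\section{Checks}
\label{app:checks}
%=====================================================================

Our checks use the channel $q\to q'_1\bar q'_2q_3$. Its splitting function is~\cite{CG}
\begin{align}
\hat P&=\frac{C_FT_F}{2}\Big[-\frac{t_{12,3}^2}{s_{12}^2}+\frac{s}{s_{12}}\Big(\frac{4z_3+(z_1-z_2)^2}{y}+y\Big)-1\Big]\\
&=\frac{C_FT_F}{y^2}\Big[(1+\bar y^2)(1-2\xi\bar\xi)|\omega_{12}|^2+4\xi\bar\xi\bar y\,(2-\re\omega_{12}^2)+4(\xi-\bar\xi)(1+\bar y)\sqrt{\xi\bar\xi\bar y}\;\re\omega_{12}\Big]\,.\nn
\end{align}

\subsection{The DGLAP kernel}

Without the clustering constraints, the calculation of app.~\ref{app:poles} should produce $P^\two_{qq'}$. Over the whole plane $\av1_{\rm all}=1$, $\av{|\omega|^2}_{\rm all}=-1$ and $\av{\omega}_{\rm all}=\av{\omega^2}_{\rm all}=0$. Eq.~\eqref{eq:K} becomes
\begin{align}
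\frac{y\,K^{\rm all}}{C_FT_F}=\frac{1+\bar y^2}{y}\Big[(1-2\xi\bar\xi)\Big(\ln\frac{\xi\bar\xi}{\bar y}-1\Big)+2\xi\bar\xi\Big]+\frac{8\xi\bar\xi\bar y}{y}-y(1-2\xi\bar\xi)\,.
\end{align}
Integrating at fixed $z_1=z$ gives
\begin{align}
\int_0^{\bar z}\!\df z_2\,K^{\rm all}=C_FT_F\Big[(1+z)\ln^2z-\Big(5+9z+\frac83z^2\Big)\ln z-\frac{20}{9z}-8+4z+\frac{56}{9}z^2\Big]\,,
\end{align}
which is the known time-like kernel $P^\two_{qq'}$~\cite{FP}.

\subsection{The sum rule}

Integrating instead at fixed $z_3=x$ gives
\begin{align}
V(x)=-C_FT_F\Big[\frac{1+x^2}{\bar x}\Big(\frac23\ln x+\frac{10}{9}\Big)+\frac43\bar x\Big]\,.
\end{align}
According to refs.~\cite{CFP,FP}, the coefficient of $n_f$ in $\sum_jP^\two_{qj}$ is $[V]_++2P^\two_{qq'}$, with this same function $V$.

In the new part of eq.~\eqref{eq:main}, summing over the winner and integrating over $z$ removes the angular constraints. What remains is the integral of $K^{\rm all}$ over the region $z_3<1/2$, with the regions $z_1>1/2$ and $z_2>1/2$ excluded. The coefficient of $n_f$ is thus
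\begin{align}
\sum_j\int_{1/4}^{1/2}\!\df z\,W^\two_{qj}\Big|_{n_f}&=\int_0^{1/2}\!\df x\,V-2\int_{1/2}^1\!\df z\,P^\two_{qq'}=-\sum_j\int_{1/2}^1\!\df z\,P^\two_{qj}\Big|_{n_f}\nn\\
&=C_FT_F\Big[\frac{\pi^2}{9}+\frac{23}{12}\ln^22+\frac{415}{36}\ln2-\frac{2177}{216}\Big]\approx-0.071\,C_FT_F\,.
\end{align}
Our kernel satisfies the sum rule in this color structure. Since the number is not zero, eq.~\eqref{eq:old} does not.

\subsection{The rescaled argument}

We can test eq.~\eqref{eq:RGE} by calculating $D_{q\to q'}$ from its definition. Take $z<1/4$, so that $q'$ never wins, and write $|k_1-k_{\rm win}|^2=s\,\mathcal R$. At $L=0$, the derivative $\partial_LD^{{\rm bare}\,(2)}$ follows from eq.~\eqref{eq:prob} by replacing the integral over $s$ with $\mathcal R^{2\eps}$.

As $\tau\to0$, parton 3 wins if $y<1/2$, and $\mathcal R=1/(y\bar y)$. If $y>1/2$ parton 2 wins, and $\mathcal R=\tau/(y\xi\bar\xi)$. The integral over small $\tau$ gives $-1/\eps$ and $+1/\eps$, respectively. We remove these poles using $D^{\rm bare}=\Gamma^{-1}\star(C\otimes\Gamma_P)$, where $\partial_LC^\one=\theta(z<\frac12)\,e^{-\eps L}(z\bar z)^{-2\eps}(P^\one-\eps P^\eps)$ to the required order in $\eps$. The result is
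\begin{align}
\partial_LC^\two_{qq'}\big|_{L=0}=\int_0^{\bar z}\!\df z_2\,\Big\{\av{\hat P}_{\rm all}
&+\frac{\theta(y<\frac12)}{y}\,P^\one_{qg}(y)\big[P^\one_{gq}(\xi)\ln(z_1z_2z_3)+P^\eps_{gq}(\xi)\big]\nn\\
&-\frac{\theta(y>\frac12)}{y}\,\big[P^\one_{qg}(y)\ln(z_1z_2z_3)+P^\eps_{qg}(y)\big]P^\one_{gq}(\xi)\Big\}\,.
\end{align}
Inserting $P^\two_{qq'}=\int\df z_2\,K^{\rm all}$ in eq.~\eqref{eq:C2} reproduces this expression at the level of the integrand.

Suppose instead that the rescaling is omitted from both the counterterm and the evolution equation, as in ref.~\cite{NSW}. The two results then differ by $4\int_{1/2}^1(\df y/y)\ln y\,P^\one_{qg}(y)P^\one_{gq}(z/y)$, which is not zero.

\subsection{Comparison with jet flavor}

When $z_3<1/2$ and the quark $q$ does not win, $q'$ and $\bar q'$ win equally often. Therefore
\begin{align}
\int\!\df z\,W^\two_{qq'}=\frac12\int_0^{1/2}\!\df x\,V-\int_{1/4}^{1/2}\!\df z\int_{1/2-z}^z\!\df z_2\,\av{\hat P_{q\to qq'\bar q'}}\,.
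\end{align}
The first term is $C_FT_F\big(\frac{\pi^2}{18}+\frac13\ln^22-\frac{95}{72}\ln2-\frac{13}{144}\big)\approx-0.296\,C_FT_F$. For $\kappa=1$, a six-point quadrature done by hand gives about $0.09\,C_FT_F$ for the double integral. This is only a rough estimate, and none of our results depend on it. The total of $-0.39\,C_FT_F$ agrees with the value $-0.389\,C_FT_F$ of ref.~\cite{Lark}, as quoted in eq.~(A9) of ref.~\cite{LR}.

We note one discrepancy. The splitting function for identical quarks is the sum of two copies of the one above and an interference term. Eq.~\eqref{eq:K} thus implies that $W^\two_{q\bar q}-W^\two_{qq'}$ is proportional to $C_F(C_F-C_A/2)$. The $C_FT_F$ terms for $q\to q'$ and $q\to\bar q$ in eqs.~(A9) and (A10) of ref.~\cite{LR} contain different numerical constants, $-0.0446$ and $-0.0761$. Our result requires them to be equal, and our estimate supports the first.

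\end{document}
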